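\documentclass[reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\hp}{\mathbb{HP}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\newtheorem{T}{Theorem}[section]
\newtheorem{TP}[T]{Proposition}
\newtheorem{TL}[T]{Lemma}
\newtheorem{TC}[T]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{TE}[T]{Example}
\newtheorem{TR}[T]{Remark}

\begin{document}
\title{Compact quaternionic orbifolds with torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

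\begin{abstract}
We classify compact quaternionic $4n$-orbifolds with non-zero Euler characteristic that admit an effective action of a torus of rank $n+1$. For $n=1$ these are the toric anti-self-dual orbifolds classified by Fujiki and Wright. In every dimension they are quaternionic quotients of a quaternionic projective space, and they correspond bijectively to generic hyperplane arrangements together with a star-shaped lattice realization of the dual cubical sphere. No metric is assumed. We deduce that for $n\geq 2$ the only smooth examples are $\hp^n$ and $\Gr_2(\C^{n+2})$.
\end{abstract}
\maketitle

\section{Introduction}
An almost quaternionic structure on a $4n$-manifold is a bundle of endomorphisms of the tangent bundle that is spanned locally by almost complex structures $I,J,K$ with $IJ=K=-JI$. For $n\geq2$ it is called \emph{quaternionic} if a torsion-free connection preserves it. For $n=1$ it amounts to an oriented conformal structure, and it is called quaternionic if it is \emph{anti-self-dual}. In both cases there is a complex twistor space \cite{AHS78,S86}.

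Examples with torus symmetry come from Joyce's quaternionic quotient \cite{J91}. Let $N\geq n+1$, give $\h^N=\C^{2N}$ the coordinates $(z_a,w_a)$, and put
$$\mu_a=(|z_a|^2-|w_a|^2,\;2z_aw_a)\in\R^3 .$$
The torus
$$T=U(1)^N/\{\pm1\}=\R^N/\Lambda_0,\qquad \Lambda_0=\Z^N+\Z\cdot(\tfrac12,\ldots,\tfrac12),$$
acts on $\hp^{N-1}$ by $(t_az_a,t_a^{-1}w_a)$. Let $F=\mf f/\Lambda$ be a torus of rank $n+1$. Choose a subspace $W\subset\R^N$ of dimension $n+1$, and a surjection $\rho:\R^N\to\mf f$ that is \emph{integral}, meaning $\rho(\Lambda_0)\subset\Lambda$. Write $K$ for the kernel of the induced map $T\to F$ and set
$$P=\{\mu\in W\otimes\R^3\}\subset\hp^{N-1},\qquad M(W,\rho)=P/K .$$
If a transversality condition holds at every point of $P$, then $M(W,\rho)$ is a quaternionic $4n$-orbifold with an action of $F$.

We call a compact quaternionic $4n$-orbifold \emph{toric} if its orbifold Euler characteristic $\chi_{orb}$ is non-zero and $F$ acts on it effectively, preserving the structure. In dimension four these are well understood. Joyce constructed examples in \cite{J95}, and Fujiki \cite{F00} proved that there are no other smooth ones. Wright extended the classification to orbifolds \cite{W08}, and then identified these orbifolds, up to coverings, with quaternionic quotients \cite{W09}. The Einstein case is due to Calderbank and Singer \cite{CS06}.

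Our first theorem extends Theorem A of \cite{W08} to all dimensions. The definiteness of the intersection form is replaced by the following finite condition. Call $W$ \emph{generic} if any $n+1$ of the coordinate functions are independent on it. For $x\in W\setminus0$, put
$$Q_x=\{\xi\in[-1,1]^N:\ \xi_a=\sign x_a\text{ whenever }x_a\neq0\},\qquad \Sigma=\bigcup_x Q_x .$$
We say that $(W,\rho)$ is \emph{star-shaped} if $W$ is generic and $\rho$ maps the cone $\R_{\geq0}\Sigma$ bijectively onto $\mf f$. Two pairs are \emph{equivalent} if they differ by a signed permutation of the coordinates, applied to both $W$ and $\rho$, and a positive diagonal matrix, applied to $W$ alone.

\begin{TheoremA}
Let $n\geq1$.
\begin{enumerate}
\item If $(W,\rho)$ is integral and star-shaped, then $M(W,\rho)$ is a toric quaternionic orbifold, with $\binom Nn$ fixed points.
\item Every toric quaternionic $4n$-orbifold is equivariantly isomorphic to such an $M(W,\rho)$.
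\item Two such pairs give equivariantly isomorphic orbifolds if and only if they are equivalent.
\end{enumerate}
\end{TheoremA}

In every dimension this gives families of arbitrarily large dimension (Example \ref{ex}). When $n=1$, infinitely many of the families consist of manifolds. Our second theorem shows that this is special to dimension four.

\begin{TheoremB}
A toric quaternionic manifold of dimension $4n\geq8$ is isomorphic to $\hp^n$ or to $\Gr_2(\C^{n+2})$, with its standard quaternionic structure.
\end{TheoremB}

For quaternion-K\"ahler manifolds of positive scalar curvature this was proved by Bielawski \cite{B99}, who also classified toric 3-Sasakian manifolds. Proofs that all positive quaternion-K\"ahler manifolds are symmetric have recently been announced \cite{O26,HLW26}. These results rely on the metric, which makes the twistor space a contact Fano manifold. Here the twistor space is not even known to be algebraic at the outset.

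The hypotheses are needed. The space $G_2/SO(4)$ shows that rank $n$ does not suffice in Theorem B. The product of any compact hypercomplex manifold with a large flat torus has enough symmetry but has $\chi=0$, and we do not classify such spaces. In dimension four, however, a short additional argument removes the assumption on the Euler characteristic made in \cite{W08}.

\begin{TC}\label{cor}
A compact anti-self-dual $4$-orbifold with an effective conformal action of a $2$-torus is either one of the $M(W,\rho)$, or is conformally flat and finitely covered by a flat torus or a Hopf manifold.
\end{TC}

Section \ref{s:tw} fixes conventions and Section \ref{s:quot} describes the quotient. In Sections \ref{s:local} and \ref{s:orbits} we prove that the twistor space is an algebraic variety covered by linear charts. The idea of following complex torus orbits from one fixed point to the next is Fujiki's, and is also the starting point of \cite{W08}. In Section \ref{s:mero} we read off $(W,\rho)$ from invariant divisors and build a torus bundle over the twistor space, in the manner of Cox's construction (compare \cite{HHW19}). In Section \ref{s:lines} we lift the twistor lines to this bundle. Section \ref{s:trans} proves that star-shapedness implies transversality, which generalizes Joyce's non-degeneracy result in \cite{J95}. That proof uses the $2$-form familiar from polygon spaces \cite{KM96} and the localization method of \cite{DH82,BV83}. The theorems are deduced in Section \ref{s:proofs}.

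\section{Orbifolds and twistor spaces}\label{s:tw}
\subsection{Orbifolds}
Orbifolds are connected and effective, and torus actions are smooth in the sense of \cite{HS91}. We write $G$ for the complexification of $F$. A generic vector field in $\mf f$ vanishes exactly at the fixed points of $F$. We will see in Lemma \ref{l:chart} that these are isolated, so each has positive index. By the Poincar\'e--Hopf theorem for orbifolds \cite{S57}, $\chi_{orb}\neq0$ if and only if there is a fixed point.

\subsection{Twistor spaces}
The twistor space $\pi:Z\to M$ is the bundle of complex structures belonging to the quaternionic structure. It is a complex orbifold of dimension $2n+1$. Over an orbifold chart of $M$ its fibres, the \emph{twistor lines}, are rational curves with normal bundle $\mc O(1)^{2n}$, preserved by a free anti-holomorphic involution $\gamma$. Conversely, a complex manifold fibred by such curves is the twistor space of a natural quaternionic structure on the base \cite{AHS78,PP89}. A fibre-preserving biholomorphism of twistor spaces induces a quaternionic isomorphism.

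Divisors on $Z$ and their multiplicities are always taken in orbifold charts. The \emph{degree} of a divisor $D$ is the degree of $\mc O(D)$ on a twistor line in a chart. It is an integer, independent of the line.

\begin{TL}\label{l:degree}
A non-zero effective divisor has positive degree.
\end{TL}
\begin{proof}
Otherwise the divisor $D$ has degree zero and contains a twistor line. The leading term of its equation along that line is a non-zero section of a positive symmetric power of $\mc O(-1)^{2n}$, which is impossible.
\end{proof}

\section{The quotient construction}\label{s:quot}
\subsection{Star-shaped pairs}
Let $W$ be generic, with coordinate functions $\ell_1,\ldots,\ell_N$. Put $k=N-n-1$ and $v_a=\rho(e_a)$, where $e_a$ is the standard basis. The hyperplanes $\ell_a=0$ cut the unit sphere of $W$ into simple polytopes, and $\Sigma$ is the dual cubical complex. Thus $\Sigma$ is an $n$-sphere. Its vertices are the sign vectors $\sigma\in\{\pm1\}^N$ of the chambers, and its facets are the $Q_x$ for which $x$ has $n$ zero entries. Orthogonal projection to $W$ maps $\Sigma$ homeomorphically onto the boundary of the projection of the cube.

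In the next lemma $\rho$ need not be integral.

\begin{TL}\label{l:star}
Let $(W,\rho)$ be star-shaped.
\begin{enumerate}
\item The pair $(W,\rho')$ is star-shaped for all $\rho'$ near $\rho$.
\item If $n\geq2$, the \emph{contraction} $(W\cap\{x_a=0\},\,\rho\bmod v_a)$ is star-shaped. Its sphere is $\Sigma\cap\{\xi_a=0\}$.
\end{enumerate}
\end{TL}
\begin{proof}
Triangulate $\Sigma$ without new vertices. Star-shapedness says that the images of the cones form a complete simplicial fan, and this persists when the generators are perturbed.

For (ii), let $\xi\neq0$ be a point of $\R_{\geq0}\Sigma$ with $\xi_a=0$. Then $\xi+te_a$ stays in the cone over one face for small $t$. As $\rho$ is injective on the span of that face, $\rho(\xi)\notin\R v_a$. Regard $\xi_a$ as a continuous function on $\mf f\cong\R_{\geq0}\Sigma$. On the line $\rho(\xi)+\R v_a$ it is strictly increasing near each of its zeros, so it has only one zero. Hence $\Sigma\cap\{\xi_a=0\}$ injects into the sphere of rays of $\mf f/\R v_a$. A continuous injection between $(n-1)$-spheres is onto.
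\end{proof}

\subsection{The quotient}
The points of $\hp^{N-1}$ are the \emph{real lines} of $\cp^{2N-1}$, that is, the lines preserved by $\gamma_0(z,w)=(-\bar w,\bar z)$. Let
$$Y=\{(z_aw_a)_a\in W_\C\}\subset\cp^{2N-1},$$
an intersection of $k$ quadrics. At the point $sq+t\gamma_0q$, where $q=(z,w)$, the product of the $a$th pair of coordinates is
$$s^2z_aw_a+st(|z_a|^2-|w_a|^2)-t^2\bar z_a\bar w_a .$$
So $P$ is the set of real lines in $Y$. The map $\mu$ identifies $P/T$ with the quotient of $(W\otimes\R^3)\setminus0$ by $\R_+\times SO(3)$. In particular, $P$ is compact and connected.

Let $\mf k=\ker\rho$ be the Lie algebra of $K$. Joyce's transversality condition reads:
\begin{equation}\label{e:trans}
\begin{gathered}
\text{for every non-zero }x\in W\otimes\R^3,\text{ the pairing}\\
W^\perp\times\mf k\to\R,\quad(y,\theta)\mapsto\textstyle\sum_a|x_a|y_a\theta_a,\quad\text{is non-degenerate.}
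\end{gathered}
\end{equation}
The following is a case of the construction in \cite{J91}. We include the twistor description that we need.

\begin{TP}\label{p:quot}
Suppose that $W$ is generic, $\rho$ is integral and \eqref{e:trans} holds. Then $P/K$ is a toric quaternionic orbifold with $\binom Nn$ fixed points. Its twistor space is $\hat P/K$, where $\hat P\subset Y$ is the union of the lines of $P$, with the complex structure of the local quotient of $Y$ by $K_\C$.
\end{TP}
\begin{proof}
Let $q=(z,w)$ lie on $l\in P$. Define $B^1,B^2:\C^{2N}\to\C^N/W_\C$ by
$$B^1=(\bar z_a\,dz_a-\bar w_a\,dw_a)_a,\qquad B^2=(w_a\,dz_a+z_a\,dw_a)_a .$$
The equations of $P$ have derivative $2(\re B^1,B^2)$ at $q$, and those of $Y$ have derivative $sB^2+tB^1$ at $sq+t\gamma_0q$. Also $B^2\gamma_0=\overline{B^1}$ and $B^1\gamma_0=-\overline{B^2}$. So $H=\ker B^1\cap\ker B^2$ is a quaternionic subspace that contains $q$ and depends only on $l$.

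On $\mf k_\C q$ the map $B^2$ vanishes, and $B^1$ is an isomorphism by \eqref{e:trans}. Hence
$$\C^{2N}=H\oplus\mf k_\C q\oplus\gamma_0(\mf k_\C q).$$
It follows that $P$ is a manifold of dimension $4n+k$ on which $K$ acts locally freely. It also follows that $Y$ is smooth along $l$, that $l$ has normal bundle $\mc O(1)^{2n}\oplus(\mf k_\C\otimes\mc O)$ in $Y$, and that $TY=T\hat P\oplus i\mf k$. So $\hat P/K$ is locally the quotient of $Y$ by $K_\C$, and is the twistor space of a quaternionic structure on $P/K$.

Let $x=\mu(q)$. The stabilizer of $l$ in $T$ is trivial if the $x_a$ are all non-zero and not all parallel. So $P/K$ and the action of $F$ are effective. In general the dimension of the stabilizer is the number of vanishing $x_a$, plus one if the $x_a$ are parallel. This equals $n+1$ exactly when $n$ of the $x_a$ vanish, and the set of these indices then determines $x$ up to $\R_+\times SO(3)$. This gives the count of fixed points.
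\end{proof}

\begin{TE}\label{ex}
If $W=\mf k^\perp$ is generic then $(W,\rho)$ is star-shaped, and $M(W,\rho)$ is a quaternion-K\"ahler quotient in the sense of \cite{GL88}. For $N=n+1$ and trivial $K$ we get $\hp^n$. For $N=n+2$ and $K$ the diagonal circle we get $\Gr_2(\C^{n+2})$.

There are only countably many quotients of this kind. But a small change in $W$ does not alter $\Sigma$. So for $k\geq1$, Theorem A places each of them in a family of toric quaternionic orbifolds of dimension $(n+1)k-(N-1)=n(k-1)$.
\end{TE}

\section{A local model}\label{s:local}
From here to the end of Section \ref{s:lines}, $M$ is a toric quaternionic orbifold. Its twistor space $Z$ is compact, so $G$ acts on it holomorphically.

\subsection{The chart about a fixed point}
\begin{TL}\label{l:chart}
Over each fixed point of $M$ there are exactly two fixed points of $Z$, and they are exchanged by $\gamma$. Each fixed point $p\in Z$ has a $G$-invariant open neighbourhood $U_p\cong\C^{2n+1}/\Gamma$. Here $F=\tilde F/\Gamma$, and the torus $\tilde F$ acts effectively on the coordinates $\alpha_j,\beta_j,\tau$ with weights
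\begin{equation}\label{e:weights}
\eps+\delta_j,\qquad\eps-\delta_j,\qquad2\eps\qquad(j=1,\ldots,n),
\end{equation}
for a basis $\eps,\delta_1,\ldots,\delta_n$ of $\mf f^*$. The twistor line $L_p$ through $p$ is the union of the $\tau$-axis and $\gamma(p)$.
\end{TL}
\begin{proof}
Take a chart about a fixed point of $M$, with structure group $\Gamma$. The lifts of the elements of $F$ form a compact group $\tilde F$, which the isotropy representation embeds in $Sp(n)Sp(1)$. Its identity component has rank $n+1$, so it is a maximal torus. This torus centralizes the finite normal subgroup $\Gamma$, and therefore contains it. So $\tilde F$ is a maximal torus. The fixed points on the fibre, and their weights, can now be read off from the linear action on the twistor space $\mc O(1)^{2n}$ of $\h^n$.

Linearize $\tilde F$ holomorphically on a ball about $p$. All the weights are positive on some element of $\mf f$, so there is a real one-parameter subgroup $g_t$ of $G$ that contracts the ball into itself. Extend the chart $\varphi$ by $\varphi(y)=g_t^{-1}\varphi(g_ty)$ for large $t$. This is an equivariant open embedding of $\C^{2n+1}/\Gamma$. The line $L_p$ is $G$-invariant and is fixed pointwise by $\ker\eps$, which gives the last claim.
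\end{proof}

Thus $U_p$ is the set of points whose orbit closure contains $p$. The weights are pairwise non-proportional, so the one-dimensional orbits in $U_p$ are the punctured axes. We call the $\alpha_j$- and $\beta_j$-axes \emph{horizontal}. Put
$$V_p=\langle\alpha_1\beta_1,\ldots,\alpha_n\beta_n,\tau\rangle .$$
By \eqref{e:weights}, a semi-invariant holomorphic germ at the origin is a monomial in $\alpha,\beta$ times a homogeneous polynomial in the elements of $V_p$.

\subsection{Adjacent charts}
\begin{TL}\label{l:adj}
Let $A$ be a punctured horizontal axis of $U_p$, say the $\alpha_1$-axis. Then $\overline A=A\cup\{p,p'\}$, and $A$ is a punctured horizontal axis of $U_{p'}$, say the $\alpha_1'$-axis. Moreover
$$U_p\cap\{\alpha_1\neq0\}=U_{p'}\cap\{\alpha_1'\neq0\},$$
the two charts give this set the same algebraic structure, and there is a linear isomorphism $V_p\to V_{p'}$ that preserves ratios of elements.
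\end{TL}
We call such points $p$ and $p'$ \emph{adjacent}.
\begin{proof}
Let $\mf h=\ker(\eps+\delta_1)$. The component through $p$ of the zero set of $\mf h$ is a compact Riemann surface, on which $G$ acts non-trivially with a fixed point. So it is a projective line $A\cup\{p,p'\}$. It is not a twistor line, so $A$ is horizontal in $U_{p'}$.

The element of $\mf h$ with $\eps=1$, $\delta_1=-1$ and all other $\delta_j=0$ has positive weight on every coordinate except $\alpha_1$. Hence $U_p\cap\{\alpha_1\neq0\}$ is the set of points of $Z$ whose orbit closure contains $A$, and the same holds for $p'$. For the same reason, only finitely many monomials on $\C^*\times\C^{2n}$ have a given weight. So in either chart the regular functions on this set are the finite sums of semi-invariant holomorphic functions.

Finally, work in an orbifold chart about a point of $A$. Expanding in the coordinates other than $\alpha_1$ shows that the germs that are eigenfunctions of $\mf f$ with weight $2\eps$ are exactly the elements of $V_p$. Similarly $V_{p'}$ is the space of germs of weight $2\eps'$. The only repeated weight of $\mf h$ on the normal space of $A$ is $2\eps|_{\mf h}$, and by symmetry it is also $2\eps'|_{\mf h}$. Thus $2\eps'=2\eps+r(\eps+\delta_1)$ for some $r$, and $V_{p'}=\alpha_1^rV_p$.
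\end{proof}

\section{The orbit closures}\label{s:orbits}
\subsection{An algebraic open subset}
Let $\mc P$ be the finite set of fixed points that can be reached from a given one by a chain of adjacent points, and let $X=\bigcup_{p\in\mc P}U_p$. For $p,p'\in\mc P$, Lemma \ref{l:adj} shows that the identity map of $Z$ restricts to an algebraic isomorphism between dense Zariski open subsets of $U_p$ and $U_{p'}$. The closure of its graph in $U_p\times U_{p'}$ is algebraic. Since $Z$ is Hausdorff, this closure is the diagonal of $U_p\cap U_{p'}$. Its two projections are analytic open embeddings, and hence algebraic ones. So $X$ is a separated algebraic variety with an algebraic action of $G$.

We use \cite{CLS11} for standard facts on toric varieties.

\begin{TL}\label{l:orbits}
Every $G$-orbit in $X$ has compact closure in $X$. The cones
$$C_p=\{\eta\in\mf f:\text{ all weights at $p$ are non-negative on }\eta\},\qquad p\in\mc P,$$
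are the distinct maximal cones of a complete fan.
\end{TL}
\begin{proof}
The normalization of an orbit closure in $X$ is a toric variety. It is covered by the preimages of the $U_p$, and each non-empty preimage is affine and has a fixed point. So all the maximal cones of its fan have full dimension. Suppose that every one-dimensional orbit in the closure has both endpoints in $X$. Then every wall of the fan lies in two maximal cones, and the fan is complete.

Apply this first to a point $y$ at which every coordinate of every chart of $X$ is non-zero. In each chart $\alpha_1\beta_1/\tau$ is a non-zero constant on $Gy$, so only horizontal axes occur in the closure. Hence the closure is compact, and its fan has the maximal cones $C_p$.

For $p\in\mc P$ we may choose this $y$ in the non-empty open set $U_p\cap U_{\gamma(p)}$. Then $\gamma(p)\in\overline{Gy}\subset X$. So the $\tau$-axes also have both endpoints in $X$, and the first paragraph applies to every orbit.
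\end{proof}

\subsection{Completeness}
\begin{TP}\label{p:complete}
We have $X=Z$. In particular, $\mc P$ contains every fixed point.
\end{TP}
\begin{proof}
Since $Z$ is connected, it suffices to prove that $X$ is complete. We use the valuative criterion, which may be tested on a dense open set. Let $c(t)$ be a $\C((t))$-point at which all coordinates of all charts are non-zero. Each coordinate has a rational order of vanishing along $c$. Let $S_p\subset\mf f$ be the set of $\eta$ such that, for each coordinate of $U_p$, this order plus the weight on $\eta$ is non-negative. It is a non-empty rational polyhedron. A rational $\eta$ lies in $S_p$ exactly when $t^\eta c(t)$, after a base change, has a limit in $U_p$. We must show that $0$ lies in $S=\bigcup S_p$.

Let $\eta\in S$ be rational, with limit $y\in X$, and let $\eta'$ be rational. By Lemma \ref{l:orbits}, $t^{\eta'}y$ has a limit in some $U_p$. Then $y\in U_p$, so $\eta\in S_p$. The coordinates that do not vanish at $y$ have non-negative weight on $\eta'$, and for the others the inequality defining $S_p$ is strict at $\eta$. So $\eta+r\eta'\in S_p$ for small $r>0$.

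Now consider the segment from a rational point of $S$ to $0$. It meets $S$ in finitely many closed intervals with rational endpoints. We have just shown that their union cannot stop before reaching $0$.
\end{proof}

\section{The meromorphic data}\label{s:mero}
\subsection{Special divisors}
By Lemma \ref{l:adj}, the spaces $V_p$ are all identified, up to scale, with one space $V$ of dimension $n+1$. This is a linear system on $Z$ without fixed components. We call a divisor \emph{special} if it is the closure of $\{\alpha_j=0\}$ or $\{\beta_j=0\}$ in some $U_p$. Let $Z^\circ$ be the complement of the special divisors.

\begin{TL}\label{l:special}
The special divisors have degree one. They form $N\geq n+1$ pairs $D_a^\pm$ exchanged by $\gamma$, and $D_a^++D_a^-$ is the divisor of some $\ell_a\in V$. For each fixed point $p$ we have $Z^\circ\subset U_p$, and there is a set $J(p)$ of $n$ indices such that:
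\begin{enumerate}
\item the pairs with $a\in J(p)$ are the pairs $\{\alpha_j=0\},\{\beta_j=0\}$ in $U_p$;
\item for $a\notin J(p)$, the coefficient of $\tau$ in $\ell_a$ is non-zero, and exactly one of $D_a^\pm$ meets $U_p$.
\end{enumerate}
\end{TL}
\begin{proof}
A general member of $V$ meets $L_p$ only at $p$ and $\gamma(p)$, transversally in the charts, so it has degree two. By Lemma \ref{l:degree}, the divisor of $\alpha_j\beta_j$ is therefore the sum of the two corresponding special divisors, and each has degree one.

For an invariant prime divisor $D$, the algebra $\ker\eps$ acts on $\mc O(D)|_{L_p}$ by a weight. By the description of semi-invariants in Section \ref{s:local}, this weight is $\delta_j$ for $\{\alpha_j=0\}$, is $-\delta_j$ for $\{\beta_j=0\}$, and is zero in all other cases. Since $\gamma$ reverses the weight, it exchanges the two divisors. This gives the pairs, and (i) defines $J(p)$.

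If $\ell_a$ has no $\tau$-term then it vanishes on $L_p$. So both of $D_a^\pm$ contain $L_p$, and $\ell_a$ is reducible on $U_p$. It is then a multiple of some $\alpha_j\beta_j$. If $\ell_a$ has a $\tau$-term then it is irreducible on $U_p$. This proves (ii).

By Lemma \ref{l:adj}, a point of $Z^\circ$ that lies in one chart lies in all adjacent charts, and so in every chart. Finally, if $N=n$ then a $\Gamma$-invariant power of $\alpha_1$ would be a meromorphic function with zeros but no poles.
\end{proof}

\subsection{The pair $(W,\rho)$}\label{ss:data}
Let $E$ be the group of semi-invariant meromorphic functions with no zeros or poles on $Z^\circ$. In $U_p$ these are the $\Gamma$-invariant functions of the form
\begin{equation}\label{e:E}
\text{const}\cdot\prod_j\alpha_j^{m_j^+}\beta_j^{m_j^-}\prod_{a\notin J(p)}\ell_a^{m_a}.
\end{equation}
For $a\notin J(p)$, the functions $\alpha_j,\beta_j,\ell_a$ are coordinates with weights \eqref{e:weights}. So $E$ separates the points of $Z^\circ$, and every character of $F$ occurs as a weight in $E$. The elements of weight zero are the multiples of the products $\prod_{a=1}^N\ell_a^{m_a}$ with $\sum m_a=0$.

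Fix a twistor line $L$ that lies over a smooth point and is contained in no special divisor. Choose linear forms $z_a$ on $L$ vanishing at $L\cap D_a^+$. Using $\gamma$, we obtain linear forms $w_a$ vanishing at $L\cap D_a^-$ such that $(z,w)$ identifies $(L,\gamma)$ with a real line $(l_0,\gamma_0)$ in $\cp^{2N-1}$.

If $f\in E$ has divisor $\sum(m_a^+D_a^++m_a^-D_a^-)$, then $\sum(m_a^++m_a^-)=0$. Let $\iota(f)$ be the unique multiple of $\prod z_a^{m_a^+}w_a^{m_a^-}$ that agrees with $f$ on $L$. Then $\iota$ is a homomorphism, and
\begin{equation}\label{e:real}
\iota(\overline{f\circ\gamma})=\overline{\iota(f)\circ\gamma_0}.
\end{equation}

Scale the $\ell_a$ so that $\iota(\ell_a/\ell_b)=z_aw_a/z_bw_b$. They span $V$, so they embed $V^*$ in $\C^N$. The image is spanned by the values of $(\ell_a/\ell_1)_a$ on $Z^\circ$, and by \eqref{e:real} it is invariant under conjugation. We define $W$ by calling this image $W_\C$.

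The vector $m^+-m^-$ has even sum, so it is a character of $T$. It depends only on the weight of $f$, and it vanishes only when that weight is zero. We obtain an injection from the characters of $F$ to those of $T$, and define $\rho:T\to F$ to be the dual surjection. The spaces $K$, $Y$ and $P$ are now defined as before, and $l_0\in P$.

\subsection{A torus bundle over $Z$}
\begin{TL}\label{l:bundle}
There is an open set $Y^s\subset Y$ containing $l_0$, on which the $k$ quadrics have independent derivatives, and a $\rho$-equivariant holomorphic principal $K_\C$-orbibundle $\Phi:Y^s\to Z$. It satisfies $\Phi\gamma_0=\gamma\Phi$ and restricts to the given identification $l_0\to L$.
\end{TL}
\begin{proof}
Fix $p$. Relabel and rescale the coordinates of $U_p$ so that they are indexed by $j\in J(p)$, with $D_j^+=\{\alpha_j=0\}$ and $\ell_j=\alpha_j\beta_j$. For $a\notin J(p)$, let $y_a$ be whichever of $z_a,w_a$ corresponds to the divisor that meets $U_p$, and let $y_a'$ be the other. Put
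$$Y_p=Y\cap\{y_a'\neq0\text{ for all }a\notin J(p)\},\qquad Y^s=\bigcup_pY_p .$$
On $Y_p$ the quadrics can be solved for $k$ of the $y_a$, so their derivatives are independent.

The slice on which all $y'_a=1$ is identified with $\C^{2n+1}$ by
$$s_p:\quad z_j=\alpha_j,\qquad w_j=\beta_j,\qquad y_a=\ell_a(\alpha,\beta,\tau).$$
Its stabilizer $T_p\subset T_\C$ consists of the elements that multiply all the $y_a'$ by a common factor $t_0^{-1}$. This torus acts effectively on the slice, by
\begin{equation}\label{e:slice}
(\alpha_j,\beta_j,\tau)\mapsto(t_0t_j\alpha_j,\;t_0t_j^{-1}\beta_j,\;t_0^2\tau).
\end{equation}
So $T_p$ is identified with $\tilde F_\C$, and $Y_p=T_\C\times_{T_p}\C^{2n+1}$.

By \eqref{e:E}, $\iota(f)\circ s_p=c_ff$ for a constant $c_f$, which equals $1$ when $f$ has weight zero. So there is $g\in G$ such that $c_f$ is the value at $g$ of the weight of $f$. Comparing weights also shows that $\rho|_{T_p}$ is the covering $\tilde F_\C\to G$. We may therefore define
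$$\Phi(t\cdot s_p(y))=\rho(t)\,g\cdot[y]\in U_p .$$
We have $K_\C T_p=T_\C$ and $K_\C\cap T_p=\Gamma$. So this map is the principal orbibundle $K_\C\times_\Gamma\C^{2n+1}\to U_p$.

It satisfies $f\circ\Phi=\iota(f)$ for all $f\in E$. Since $E$ separates the points of $Z^\circ$, the maps for different $p$ agree on the dense set where all $z_aw_a\neq0$, and hence on overlaps. The same reasoning gives the claims about $\gamma$ and $l_0$. Here $l_0\subset Y^s$ because the $y'_a$ do not vanish on $L\cap U_p$. Finally, $z_a$ and $w_a$ vanish in $Y^s$ exactly over $D_a^+$ and $D_a^-$, so $\Phi^{-1}(U_p)=Y_p$.
\end{proof}

\section{The twistor lines}\label{s:lines}
\subsection{Lifting the lines}
\begin{TL}\label{l:lift}
Every line of $P$ lies in $Y^s$ and is mapped by $\Phi$ onto a twistor line. The induced map $P\to M$ is a principal $K$-orbibundle, and $\Phi$ induces a diffeomorphism $\hat P/K\to Z$.
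\end{TL}
\begin{proof}
We work over orbifold charts of $M$. A $K_\C$-bundle on a projective line is determined by its degrees. These are locally constant on $M$ and vanish on $L$. So the bundle $\Phi$ is trivial on every twistor line, and its sections over twistor lines form a smooth principal $K_\C$-bundle over each chart.

The real structure acts on this bundle, with $\gamma_0(hs)=\bar h^{-1}\gamma_0(s)$. Write $\gamma_0(s)=\kappa s$. Then $\kappa=\bar\kappa$, so $\kappa$ is the product of an element of $\exp(i\mf k)$ and an element $\kappa_0\in K$ of order at most two. Replacing $s$ by $hs$ divides $\kappa$ by $h\bar h$. So $\kappa_0$ is independent of $s$, and there is a real section exactly when $\kappa_0=1$. Now $\kappa_0$ is locally constant on $M$ and is trivial at $L$. Hence the real sections form a principal $K$-orbibundle $P_0\to M$.

The orbifold structure groups act freely on the total space of $\Phi$, while every automorphism of a projective line has a fixed point. So they act freely on sections, and $P_0$ is a compact manifold of dimension $4n+k$. By continuity each real section has degree one in $\cp^{2N-1}$, so its image is a real line $l\subset Y^s$. Its normal bundle $N_l$ in $Y^s$ is an extension of $\mc O(1)^{2n}$ by $\mf k_\C\otimes\mc O$. This gives an injective immersion $P_0\to\hp^{N-1}$ with image in $P$.

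Since $H^1(N_l)=0$, the sequence
$$0\to N_l\to\mc O(1)^{2N-2}\to\mc O(2)^k\to0$$
is exact on sections. So the $3k$ real equations of $P$ are independent at $l$, and near $P_0$ the set $P$ is a manifold of dimension $4n+k$. Thus $P_0$ is open and closed in $P$. As $P$ is connected, $P_0=P$.
\end{proof}

\subsection{The fan}
\begin{TL}\label{l:nec}
The pair $(W,\rho)$ is star-shaped.
\end{TL}
\begin{proof}
Let $Q(p)$ be the face of the cube on which, for $a\notin J(p)$, we have $\xi_a=1$ if $y_a'=w_a$ and $\xi_a=-1$ if $y_a'=z_a$. By \eqref{e:slice}, $\rho$ maps the cone over $Q(p)$ isomorphically onto $C_p$.

Given $x\in W\setminus0$, choose $q=(z,w)$ with $z_aw_a=0$ and $|z_a|^2-|w_a|^2=-x_a$. The real line through $q$ belongs to $P$, so $q$ lies in some $Y_p$. Hence $x$ has at most $n$ zero entries, and $W$ is generic. If $x$ has exactly $n$ zero entries then $Q_x=Q(p)$. Conversely, $\Phi^{-1}(p)$ contains a point of a line of $P$. The non-zero coordinates of this point are exactly the $y_a'$, so it arises from such an $x$. Thus the $Q(p)$ are the facets of $\Sigma$.

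By Lemma \ref{l:orbits}, the facets of $\Sigma$ are therefore mapped bijectively to the maximal cones of a complete fan. It remains to check that the inverse maps, defined on the cones $C_p$, agree on overlaps. The maximal cones containing a given point are connected through walls containing that point, so it suffices to consider a wall. A wall of $C_p$ is the image of a codimension one face of $Q(p)$. That face lies in one other facet $Q(p')$. Then $C_{p'}$ is the other cone containing the wall, and the two inverses agree on it.
\end{proof}

\section{Transversality}\label{s:trans}
In this section $\rho$ need not be integral. Our aim is the following.

\begin{TP}\label{p:trans}
Every star-shaped pair satisfies \eqref{e:trans}.
\end{TP}

We may assume $N\geq n+2$. We attach a number $\Theta(c)$ to a vector $c\in\R^N$, and show that it vanishes on $\mf k^\perp$ when the pair is star-shaped. We then show that $\Theta(c)$ is a volume of the set of those $x$ for which $c$ witnesses a failure of \eqref{e:trans}.

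\subsection{A combinatorial invariant}
Call $c$ \emph{generic} if all $c_a\neq0$ and $c\cdot\sigma\neq0$ for all $\sigma\in\{\pm1\}^N$. For such $c$, put $s_a=\sign c_a$ and $g(\sigma)=(c\cdot\sigma)^{n-1}$. For a face $Q$ of $\Sigma$, let $m(Q)$ be the vertex at which $c$ is least. It has $a$th entry $-s_a$ for each direction $a$ along $Q$. Define
$$\Theta(c)=\sum_{Q:\ c>0\text{ on }Q}(-1)^{\dim Q}g(m(Q))\;-\;g(s).$$
For a set $S$ of indices, let $1_S$ be the indicator function of the sign vectors that agree with $s$ on $S$. Then $g$ is a linear combination of the $1_S$ with $|S|\leq n-1$.

\begin{TL}\label{l:theta}
If $(W,\rho)$ is star-shaped and $c=\rho^*\phi$ is generic, where $\phi\in\mf f^*$, then $\Theta(c)=0$.
\end{TL}
\begin{proof}
Fix $S$ with $|S|\leq n-1$, and let $\Sigma_S=\Sigma\cap\{\xi_a=s_a,\ a\in S\}$. A face $Q$ lies in $\Sigma_S$ exactly when $m(Q)$ does. Since $1_S(s)=1$, it suffices to show that the faces of $\Sigma_S$ on which $c>0$ form a complex of Euler characteristic $\chi_S(\phi)=1$. This complex is a deformation retract of $\Sigma_S\cap\{c\geq0\}$.

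By Lemma \ref{l:star}(i) we may perturb $\rho$, without changing $\chi_S(\phi)$, so that no vertex is mapped into $\langle v_a:a\in S\rangle$. Choose $\phi_0$ that vanishes on this span but at no vertex. Join $\phi$ to a point near $\phi_0$ by a general path in the convex set $\{s_a\phi(v_a)>0,\ a\in S\}$.

We claim that $\chi_S$ is constant along the path. It can change only when $c$ vanishes at a vertex $\sigma$. At that moment $c$ vanishes only at the vertices $\pm\sigma$, and these share no face. If $\sigma\in\Sigma_S$, the faces gained or lost at $\sigma$ are those along all of whose edges at $\sigma$ the function $c$ increases. Every such face of $\Sigma$ lies in $\Sigma_S$, since $c$ decreases in the directions $a\in S$. So the change is $\pm(1-\chi(\mc L))$, where $\mc L$ is the subcomplex of the link of $\sigma$ in $\Sigma$ spanned by the increasing edges. Now $\rho$ realizes this link as a complete simplicial fan in $\mf f/\R\rho(\sigma)$, and $\phi$ is a linear function there. So $\mc L$ is a deformation retract of a hemisphere, and the change is zero.

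It remains to compute $\chi_S(\phi_0)$. Put $c_0=\rho^*\phi_0$. For disjoint $S',S''\subset S$ let
$$A(S',S'')=\Sigma\cap\{c_0\geq0\}\cap\{\xi_a=0,\ a\in S'\}\cap\{s_a\xi_a\geq0,\ a\in S''\}.$$
By Lemma \ref{l:star}(ii), $A(S',\emptyset)$ is a closed hemisphere. If the union and the intersection of two compact polyhedra are acyclic, then both polyhedra are acyclic, by Mayer--Vietoris. Cutting along one hyperplane $\xi_b=0$ at a time, induction on $|S''|$ shows that every $A(S',S'')$ is acyclic. Finally, moving $\xi_a$ linearly to $s_a$ for $a\in S$ preserves $\Sigma$ and $c_0$, and retracts $A(\emptyset,S)$ onto $\Sigma_S\cap\{c_0\geq0\}$. So $\chi_S(\phi_0)=1$.
\end{proof}

\subsection{Critical points on a polytope}
Let $\Delta$ be a simple $n$-polytope with a sign attached to each facet. Put
$$I(\Delta)=\sum(-1)^{\dim\Delta'},$$
summed over the faces $\Delta'$, including $\Delta$, that lie in no positive facet. This is the compactly supported Euler characteristic $\chi_c$ of the complement of the positive facets.

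\begin{TL}\label{l:poly}
Let the facets be $\{t_i=0\}$, with $t_i\geq0$ affine. Let $f$ be the sum of $\sum b_i\log t_i$ and a function smooth on $\Delta$, where $b_i\neq0$ has the sign of the $i$th facet. If the critical points of $f$ are non-degenerate, then $\sum(-1)^{\mathrm{index}}=I(\Delta)$. In particular, reversing all the signs multiplies $I(\Delta)$ by $(-1)^n$.
\end{TL}
\begin{proof}
Since $|df|\to\infty$ at the boundary, the signed count is independent of the smooth term. Take this term to be $Ru$, with $u$ a general linear function and $R$ large. Then all the critical points are near vertices. At a vertex write $u=\text{const}+\sum u_it_i$. There is one critical point nearby if all $u_ib_i<0$, and none otherwise. Its index is the number of positive $b_i$ at that vertex.

On the other hand, group the faces in $I(\Delta)$ by the vertex at which $u$ is greatest. At a given vertex the faces that occur are spanned by the sets of directions $A$ with $\{b_i>0\}\subset A\subset\{u_i<0\}$. Their contribution is zero unless these two sets coincide, in which case it is $(-1)^{\#\{b_i>0\}}$. The counts agree. The last claim follows on replacing $f$ by $-f$.
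\end{proof}

\subsection{The invariant as a volume}
Identify $\R^3$ with $\im\h$, and let $\mc X$ be the set of $x\in W\otimes\R^3$ with all $x_a\neq0$. For $c\in\R^N$ define a map $h_c:\mc X\to W^*$ and a $2$-form $\Omega$ on $\mc X$ by
$$h_c(x)=\sum_a\frac{c_a}{|x_a|}\,\ell_a,\qquad \Omega(\xi,\eta)=\sum_a\frac{c_a}{|x_a|^3}\det(x_a,\xi_a,\eta_a).$$
Thus $h_c(x)=0$ exactly when $c=(|x_a|y_a)_a$ for some $y\in W^\perp$.

The form $\Omega$ is a sum of pull-backs of the area form of $S^2$. So it is closed and invariant under $\R_+\times SO(3)$, and $\sum c_ax_a/|x_a|$ is a moment map for $SO(3)$. This moment map is the contraction of $h_c(x)$ with $x$, so it vanishes on $h_c^{-1}(0)$.

Suppose that $c$ is generic and that $0$ is a regular value of $h_c$. On $h_c^{-1}(0)$ the $x_a$ are not all parallel, since otherwise the vanishing of the moment map would give $c\cdot\sigma=0$ for some $\sigma$. So $\R_+\times SO(3)$ acts freely, and
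$$B=h_c^{-1}(0)/(\R_+\times SO(3))$$
is a manifold of dimension $2n-2$ to which $\Omega$ descends. We orient $B$ using fixed orientations of $W$, $\R^3$ and the group.

\begin{TL}\label{l:volume}
The manifold $B$ is compact, and $\int_B\Omega^{n-1}=\kappa\,\Theta(c)$ for a constant $\kappa\neq0$.
\end{TL}
\begin{proof}
Choose a regular value $\psi$ of $h_c$ that is not in the span of any $n$ of the $\ell_a$, and let
$$\mc C=\{x\in\mc X:\ |x|=1,\ h_c(x)\in\R_{\geq0}\psi\}.$$
Suppose that unit vectors in $\mc X$ tend to a point outside $\mc X$. At most $n$ of the $x_a$ tend to zero, and the corresponding $\ell_a$ are independent. So $h_c$ tends to infinity, with limiting directions in their span. Hence $\mc C$ is compact. It is an oriented manifold of dimension $2n+2$, and its boundary is a principal $SO(3)$-bundle over $B$. Rescaling identifies its interior with $h_c^{-1}(\psi)$.

\emph{Localization.} Let $\zeta$ generate the rotations about $\mathbf i$, with $\iota_\zeta\Omega=d\nu$ and $\nu=\sum c_a\langle x_a,\mathbf i\rangle/|x_a|$. The zeros of $\zeta$ on $\mc C$ are interior. They are the points $w\otimes\mathbf i$, with $w$ in a chamber $\sigma$ of $W$, such that
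\begin{equation}\label{e:crit}
df_\sigma(w)=\psi,\qquad f_\sigma=\sum_ac_a\sigma_a\log|\ell_a| .
\end{equation}
At such a point $\nu=\psi(w)=c\cdot\sigma$. The derivative of $h_c$ vanishes on $W\otimes\mathbf i^\perp$, so the Hessian of $f_\sigma$ is non-degenerate. The tangent space of $\mc C$ is $W\otimes\mathbf i^\perp\cong\C^{n+1}$, with all weights equal to one. Up to a fixed sign, its orientation differs from the complex one by the sign of the Hessian determinant.

Away from the zeros choose an invariant $1$-form $\vartheta$ with $\vartheta(\zeta)=1$, equal to the standard form in linear coordinates near each zero. The forms $d\vartheta$ and $\Omega+d(\nu\vartheta)$ are closed and basic, and a basic form of top degree vanishes. So
$$\vartheta\wedge d\vartheta\wedge(\Omega+d(\nu\vartheta))^{n-1}$$
is closed. On $\partial\mc C$ we have $\nu=0$. The integral of $\vartheta\wedge d\vartheta$ over each $SO(3)$-orbit is the same non-zero constant, given by the Euler number of $SO(3)\to S^2$. The integral over a shrinking sphere about a zero tends to $\nu^{n-1}\int\vartheta\wedge(d\vartheta)^n$. By Stokes' theorem, $\int_B\Omega^{n-1}$ is a non-zero multiple of
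$$\mc S=\sum_w\sign\det(\operatorname{Hess}_wf_\sigma)\;g(\sigma),$$
summed over the solutions of \eqref{e:crit}.

\emph{Counting.} The solutions $w$ and $-w$ contribute equally, so we count those with $\psi(w)>0$ twice. Let $\Delta_\sigma$ be the spherical polytope of the chamber $\sigma$, with sign $s_a\sigma_a$ on the facet $\ell_a=0$. Let $\Delta_\sigma^+=\Delta_\sigma\cap\{\psi\geq0\}$, with a negative sign on the facet $\psi=0$. Both are simple. Write $I(\sigma)=I(\Delta_\sigma)$ and $I^+(\sigma)=I(\Delta^+_\sigma)$, with $I(\emptyset)=0$.

Solutions with $\psi(w)>0$ occur only when $c\cdot\sigma>0$. They then correspond to the critical points on $\Delta_\sigma^+$ of the scale-invariant function $f_\sigma-(c\cdot\sigma)\log\psi$. Since $\operatorname{Hess}_wf_\sigma(w,\cdot)=-\psi$, the Hessian on $W$ has one extra negative direction. So Lemma \ref{l:poly} gives
$$\mc S=-2\sum_{c\cdot\sigma>0}I^+(\sigma)g(\sigma).$$
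Cut $\Delta_\sigma$ along $\psi=0$. Additivity of $\chi_c$ and the last part of Lemma \ref{l:poly} give $I(\sigma)=I^+(\sigma)+(-1)^nI^+(-\sigma)$. As $g(-\sigma)=(-1)^{n-1}g(\sigma)$, we get
$$-\mc S=\sum_{c\cdot\sigma>0}I(\sigma)g(\sigma)+\sum_{\sigma}I^+(\sigma)g(\sigma).$$

The cell of the arrangement that is dual to $Q$ has dimension $n-\dim Q$, and it is counted in $I(\sigma)$ only for $\sigma=m(Q)$. So the first sum is $(-1)^n(\Theta(c)+g(s))$. In the same way, $\sum_\sigma I^+(\sigma)1_S(\sigma)$ is $\chi_c$ of the subset
$$\{\psi\geq0\}\cap\{s_a\ell_a>0,\ a\in S\}$$
of the sphere. For $|S|\leq n-1$ this is $1$ if $S=\emptyset$ and $0$ otherwise, so it equals $1_S(-s)$. Hence the second sum is $g(-s)=-(-1)^ng(s)$. Altogether $\mc S=(-1)^{n+1}\Theta(c)$.
\end{proof}

\subsection{Positivity}
Let $(x,y)\in\mc X\times W^\perp$ and $c=(|x_a|y_a)_a$. Consider the skew-Hermitian form
$$A(\xi,\eta)=-\sum_a\frac{c_a}{|x_a|^3}\,\bar\xi_ax_a\eta_a$$
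on the right quaternionic vector space $W\otimes\h$. Its kernel contains $x\h$, because $A(\xi,x)=\sum y_a\bar\xi_a=0$. Call $(x,y)$ \emph{non-degenerate} if the kernel equals $x\h$ and the $x_a$ are not all parallel.

\begin{TL}\label{l:pos}
\begin{enumerate}
\item The non-degenerate pairs are open and dense in $\mc X\times W^\perp$, and at such a pair $dh_c$ is onto.
\item If $c$ is generic and $0$ is a regular value of $h_c$, then $\Omega^{n-1}$ does not take both signs on $B$. It is non-zero at non-degenerate points.
\end{enumerate}
\end{TL}
\begin{proof}
Write $W\otimes\h=(W\otimes\im\h)\oplus W$ and $\omega=\re A$. Direct calculation shows that $\omega$ equals $\Omega$ on the first summand, vanishes on the second, and pairs them by $dh_c$. The projection of $x\h$ to the first summand is the tangent space of the $\R_+\times SO(3)$-orbit. This projection is injective when the $x_a$ are not all parallel.

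For (i), the condition on the kernel is the non-vanishing of a real analytic function on a connected manifold, so one example suffices. Take $y$ with exactly $n+2$ non-zero entries, and $x=w\otimes\mathbf i$. Then $A$ is $-\mathbf i$ times the real symmetric matrix of the form $\sum y_a\xi_a\eta_a/w_a$ on $W$. If $\xi$ is in the kernel of this form, then $(y_a\xi_a/w_a)_a$ lies in $W^\perp$ and is supported where $y$ is. So it is a multiple of $y$, and $\xi$ is a multiple of $w$, as required.

At a non-degenerate pair, an element of $W$ that annihilates the image of $dh_c$ lies in $\ker\omega=x\h$. It has zero projection to the first summand, so it is zero.

For (ii), a skew-Hermitian form on $(W\otimes\h)/x\h\cong\h^n$ can be diagonalized with entries $\mathbf i$ or $0$. Since $GL(n,\h)$ is connected, $\omega^{2n}$ is a non-negative multiple of a fixed orientation of this quotient, and is non-zero exactly at non-degenerate points. By the first paragraph the quotient splits as
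$$TB\oplus U\oplus W,$$
where $dh_c$ maps $U$ isomorphically onto $W^*$. This splitting respects orientations up to a fixed sign. As $W$ is isotropic and pairs only with $U$, the form $\omega^{2n}$ is a fixed non-zero multiple of the product of $\Omega^{n-1}|_{TB}$ with the volume form of $W^*\oplus W$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:trans}]
Suppose that \eqref{e:trans} fails at $x^0$. Then there is $y^0\in W^\perp\setminus0$ such that $c^0=(|x^0_a|y^0_a)_a$ equals $\rho^*\phi$ for some $\phi\in\mf f^*$. The vector $y^0$ has at least $n+2$ non-zero entries and $x^0$ has at most $n$ zero entries, so $\phi\neq0$.

By Lemma \ref{l:pos}(i), the map $(x,y)\mapsto c$ is a submersion on the dense open set of non-degenerate pairs. Its regular values are the $c$ for which $0$ is a regular value of $h_c$. By Sard's theorem there is a non-degenerate pair, arbitrarily near $(x^0,y^0)$, whose $c$ is generic and is a regular value. Lemmas \ref{l:pos}(ii) and \ref{l:volume} give $\Theta(c)\neq0$.

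But $c$ is near $c^0$ and $\phi\neq0$, so $c=\rho'^*\phi$ for some $\rho'$ near $\rho$. By Lemmas \ref{l:star}(i) and \ref{l:theta}, $\Theta(c)=0$. This is a contradiction.
\end{proof}

\section{The proof of Theorems A and B}\label{s:proofs}
\subsection{The proof of Theorem A}
Part (i) follows from Propositions \ref{p:trans} and \ref{p:quot}.

For (ii), take the integral pair of Subsection \ref{ss:data}. It is star-shaped by Lemma \ref{l:nec}, so $M(W,\rho)$ is defined. By Lemma \ref{l:lift}, $\Phi$ induces an equivariant fibre-preserving diffeomorphism $\hat P/K\to Z$. This is holomorphic, because $\Phi$ is holomorphic and $K_\C$-invariant. Hence $M\cong M(W,\rho)$.

For (iii), equivalences of pairs are induced by permutations and by the quaternionic linear maps $(z_a,w_a)\mapsto(w_a,-z_a)$ and $(z_a,w_a)\mapsto(\lambda z_a,\bar\lambda w_a)$. So equivalent pairs give isomorphic orbifolds.

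Conversely, in the twistor space of $M(W,\rho)$ the equations $z_a=0$ and $w_a=0$ define $2N$ distinct invariant divisors. They have degree one, so they are prime. The twistor line over a fixed point lies in $2n$ of them. These have non-zero weight along the line, in the sense of the proof of Lemma \ref{l:special}, as one sees from the $a$th coordinate circle of $T$. So the $2N$ divisors are exactly the special divisors.

Now carry out the construction of Subsection \ref{ss:data} with a general line of $P$ and the given coordinates. Then $\iota$ is the identity on $K$-invariant monomials, and we recover $(W,\rho)$. Given two presentations of one orbifold, use the same twistor line for both. The two sets of linear forms then differ only by the transformations listed above and a common scalar. So the two pairs are equivalent. \qed

\begin{TR}
The conclusions of \cite[Theorem A]{W08} appear here as follows. Since $U_p$ is Zariski open, $\pi_1^{orb}(M)=\pi_1^{orb}(Z)$ is a quotient $\Gamma/\Gamma'$ of $\Gamma$. On the universal cover of $Z$ this group acts through the torus, as one sees on the dense subset $\C^{2n+1}/\Gamma'$. So in every dimension $M$ is the quotient of a simply connected toric orbifold by a finite subgroup of its torus.

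When $n=1$, $\Sigma$ is a $2N$-gon. After relabelling, $\rho/2$ maps successive vertices to $u_0,\ldots,u_N=-u_0$, with $v_a=u_a-u_{a-1}$. Star-shapedness says that these vectors turn monotonically through the angle $\pi$. This is the condition for a definite intersection form \cite{J95,CS06}.
\end{TR}

\subsection{The proof of Theorem B}
Let $M(W,\rho)$ be smooth. Then all the groups $\Gamma=K_\C\cap T_p$ are trivial. So for each facet $Q$ of $\Sigma$,
\begin{equation}\label{e:smooth}
\rho\text{ maps }\Lambda_0\cap\langle Q\rangle\text{ isomorphically onto }\Lambda .
\end{equation}
Equivalently, for a vertex $\sigma$ of $Q$, the vector $u_\sigma=\rho(\sigma)/2$ and the $v_a$ in the directions along $Q$ form a basis of $\Lambda$. This property is inherited by contractions, with the lattice $\Lambda/\Z v_a$.

We first show that $N\leq n+2$. Contraction preserves $N-n$, so by Lemma \ref{l:star} we may assume $n=2$. Cut each square of $\Sigma$ along a diagonal. We obtain the fan of a smooth complete toric threefold, with ray generators $u_\sigma$. Its Todd genus is one, so the sum of $c_1\cdot C$ over the invariant curves $C$ is $c_1c_2=24$.

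If the wall $\langle u,u'\rangle$ has neighbouring generators with $u_1+u_2=bu+b'u'$, then $c_1\cdot C=2-b-b'$. This is zero for a diagonal. For an edge in direction $a$, reduce the relation modulo $v_a$. We see that $c_1\cdot C$ equals the corresponding number on the smooth toric surface defined by the contraction. That surface has $2(N-1)$ rays, so these numbers add up to $c_1^2=12-2(N-1)$. Summing over $a$ gives
$$N(14-2N)=24 ,$$
and so $N=3$ or $N=4$, as claimed.

Now let $n\geq2$ be arbitrary. If $N=n+1$, then $K$ is trivial by \eqref{e:smooth}, and $M=\hp^n$.

If $N=n+2$, we may assume $W=\{\sum x_a=0\}$. The facets of $\Sigma$ are $Q_{ab}=\{\xi_a=1,\ \xi_b=-1\}$. By \eqref{e:smooth}, $K$ is a circle, and a generator $m$ of $\mf k\cap\Lambda_0$ satisfies $m_a+m_b=\pm1$ for all $a\neq b$. The functions $(\xi_a+\xi_b,\xi_a+\xi_c)$ are coordinates modulo the span of $Q_{ab}\cap Q_{ac}$, and they map these two facets into the two positive half-axes. The images of the facets under $\rho$ lie on opposite sides of their common wall. So $m_a+m_b$ and $m_a+m_c$ have the same sign. Hence $m=\pm(\frac12,\ldots,\frac12)$. Thus $K$ is the diagonal circle and $W=\mf k^\perp$, so $M=\Gr_2(\C^{n+2})$. \qed

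\subsection{The proof of Corollary \ref{cor}}
By Theorem A we may assume that $F$ has no fixed point. An invariant metric in the conformal class then has a nowhere vanishing Killing field. Bott's argument \cite{B67} shows that the Pontryagin form is exact, and it applies to orbifolds because the primitive is given by a local formula. So the two halves of the Weyl curvature have the same $L^2$ norm, and $M$ is conformally flat.

Consider the developing map to $S^4$. By Liouville's theorem, $\mf f$ is pulled back from a two-dimensional abelian subalgebra $\mf a\subset\mf{so}(5,1)$, which the holonomy group centralizes. This subalgebra has one or two common zeros on $S^4$. Indeed, if it contains a non-elliptic element, then that element has one or two zeros and $\mf a$ fixes them. Otherwise $\mf a$ is a Cartan subalgebra of $\mf{so}(5)$. The developing map omits these zeros, since $F$ has no fixed point.

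The holonomy is injective on the orbifold structure groups. By Selberg's lemma, $M$ therefore has a finite cover that is a manifold, and we may assume that its holonomy fixes one of the zeros. This cover is a closed similarity manifold. By Fried's theorem \cite{F80}, every closed similarity manifold is finitely covered by a flat torus or a Hopf manifold. \qed

\end{document}
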